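\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calw}{\mathcal{W}}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Maxwell-Schr\"odinger equation]{A short proof of local well-posedness for the Maxwell-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q40, 35Q55, 35L70}

\begin{document}

\begin{abstract}
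A short proof is given of the theorem of Nakamura and Wada on local well-posedness for the Maxwell-Schr\"odinger equation in the Coulomb gauge. Its only dispersive ingredient is an $L^2$ estimate for the product of a free wave and a Sobolev function, which is derived from the trace theorem. One contraction argument in $L^2$ yields existence, uniqueness and continuous dependence, the last in the whole range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

The Maxwell-Schr\"odinger equation couples the wave function $u:\R^{1+3}\to\C$ of a charged particle with the potentials $(\phi,\A):\R^{1+3}\to\R\times\R^3$ of its own field:
\begin{gather*}
i\partial_tu=(\calh(\A)+\phi)u,\\
-\Delta\phi-\partial_t\Div\A=|u|^2,\qquad
\Box\A+\nabla(\partial_t\phi+\Div\A)=\J(u,\A).
\end{gather*}
Here $\Box=\partial_t^2-\Delta$, $\calh(\A)=-(\nabla-i\A)^2$ and $\J(u,\A)=2\Im\bar u\nabla u-2\A|u|^2$. Since $(e^{i\lambda}u,\phi-\partial_t\lambda,\A+\nabla\lambda)$ is again a solution for any real function $\lambda$, a gauge has to be fixed. We take the Coulomb gauge $\Div\A=0$, in which the system reduces to
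\begin{equation}\tag{\textbf{MS-C}}
i\partial_tu=(\calh(\A)+\phi(u))u,\qquad \Box\A=P\J(u,\A),
\end{equation}
with $\phi(u)=(4\pi|x|)^{-1}*|u|^2$ and $P=1-\nabla\Div\Delta^{-1}$. The equations are understood in the sense of distributions, and $(u,\A,\partial_t\A)(0)$ is prescribed in
\[
X^{s,\sigma}=\{(u_0,\A_0,\A_1)\in H^s\oplus H^\sigma\oplus H^{\sigma-1};\ \Div\A_0=\Div\A_1=0\}.
\]
Our aim is to prove the next theorem by elementary means.

\begin{theorem}\label{thm}
Let $s>3/2$ and $\sigma>5/4$ satisfy
\begin{gather}
\sigma\ge\max\{s-2,(2s-1)/4\},\qquad (s,\sigma)\ne(7/2,3/2),\label{lower}\\
\sigma\le s+1,\qquad \sigma<(6s-1)/4.\label{upper}
\end{gather}
Let $D$ be the ball of radius $l_0>0$ about the origin in $X^{s,\sigma}$. Then there is $T=T(s,\sigma,l_0)>0$ such that, for every datum in $D$, \textup{\textbf{MS-C}} has exactly one solution with $(u,\A,\partial_t\A)\in C([0,T];X^{s,\sigma})$. The resulting map $D\to C([0,T];X^{s,\sigma})$ is continuous.
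\end{theorem}

\begin{remark}
(1) This contains the main theorem of Nakamura-Wada \cite[Theorem 1.1]{NW05}. They assume $s\ge5/3$, $\sigma\ge4/3$, \eqref{lower}, and $\sigma\le\min\{s+1,(5s-2)/3\}$ with $(s,\sigma)\ne(5/2,7/2)$. The last minimum is less than $(6s-1)/4$ unless $s=5/2$, where both equal $7/2$. Hence \eqref{upper} holds.

(2) In \cite{NW05,NW07} the continuity is asserted only when $\sigma\ge\max\{s-1,(2s+1)/4\}$ and $(s,\sigma)\ne(5/2,3/2)$. We do not need this restriction.
\end{remark}

Local solutions of high regularity were obtained by Nakamitsu-Tsutsumi \cite{NT86}, and global weak solutions by Guo-Nakamitsu-Strauss \cite{GNS95}. The proof in \cite{NW05} uses Strichartz estimates, the Kato-Ponce commutator estimate and the fractional Leibniz rule in $L^p$. It needs a second, much longer contraction argument for $s<7/4$, and it derives continuous dependence from five more lemmas on differences together with a regularization of the data. Later Nakamura-Wada \cite{NW07} reached $s\ge11/8$, $\sigma>1$, and proved global existence. They keep the above tools, add estimates of Koch-Tzvetkov type for the Schr\"odinger part, and again treat continuous dependence separately. Related systems are studied along the same lines in \cite{P14,AMS19}. Bejenaru-Tataru \cite{BT09} reached the energy space by a wave packet parametrix. These later results are neither used nor recovered here.

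We replace the dispersive and commutator estimates by the single inequality
\begin{equation}\label{key}
\|g\,e^{it\sqrt{-\Delta}}f;L^2([0,1]\times\R^3)\|\lesssim\|g;L^\infty(0,1;H^\gamma)\|\,\|f;H^\beta\|,
\end{equation}
valid for $\beta\ge0$, $\gamma>1/2$ and $2\beta+\gamma>3/2$. It is applied three times. With $\beta=1/2$, it makes the solution map of the linearized equation a contraction in $L^2\oplus L^2$ for every $s>3/2$. With $\beta=s+1-\sigma$, it gives the regularity of $\A$ when $\sigma\ge s$. With $\beta=\sigma-1$, it shows that $\partial_t\A\cdot\nabla$ has order strictly less than two, so that the identity which bounds the Schr\"odinger evolution operator also gives its continuity in $\A$. As a result the contraction is continuous from the $L^2$ metric to the strong norm, and continuous dependence requires no further estimate.

Several ideas are borrowed. From \cite{NW05} we take the use of $\partial_tu$ and $\partial_t^2u$ in place of space derivatives, with duality to reach negative exponents, and the identity $P(u\nabla v)=-P(v\nabla u)$. Contraction in a weak metric, and the use of the continuity of an evolution operator in its coefficients, go back to Kato \cite{K75}. Inequality \eqref{key} is closely related to the improved Strichartz estimate of Klainerman-Tataru \cite{KT99} and to the weighted estimates in \cite{RV94,KS13}; our point is its short proof and its sufficiency for the whole problem. Bilinear $L^2$ estimates for \textbf{MS-C} also appear in \cite{BT09}, where they rely on the dispersion of $u$. As in that paper, we treat $\phi(u)$ as a perturbation.

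Section 2 recalls some facts on Sobolev spaces. Section 3 contains the proof of \eqref{key} and its consequences for the wave equation, and Section 4 deals with the linear Schr\"odinger equation. The linearized system is studied in Section 5, and Theorem \ref{thm} is proved in Section 6.

Our notation is as follows. We put $\omega=(-\Delta)^{1/2}$ and $\Omega=(1-\Delta)^{1/2}$, and write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. The functions $f_{\le\lambda}$ and $f_{>\lambda}$ are obtained by restricting $\hat f$ to $|\xi|\le\lambda$ and to $|\xi|>\lambda$. Throughout, $I=[0,T]$ with $0<T\le1$, and $L^pX$, $C^kX$ stand for $L^p(I;X)$, $C^k(I;X)$. The space of bounded operators from $X$ to $Y$ is $\call(X,Y)$. All constants, including those implied by $\lesssim$, may depend on the exponents but not on $T$.

\section{Preliminaries}

Besides Sobolev's and Hardy's inequalities, interpolation and the trace theorem, we quote only the classical product law (see \cite[Section 8.3]{H97}).

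\begin{lemma}\label{product}
Let $a+b>0$ and $c\le\min\{a,b\}$. Assume that $c<a+b-3/2$, or that $c=a+b-3/2$ and $a,b<3/2$. Then
\[ \|fg;H^c\|\lesssim\|f;H^a\|\,\|g;H^b\|. \]
In particular, for $b>3/2$ the elements of $H^b$ are multipliers of $H^a$, $-b<a\le b$.
\end{lemma}

\begin{lemma}\label{trace}
Let $1/2<\gamma<3/2$. Then for all $x\in\R^3$ and $r>0$,
\[ \int_{|y-x|=r}|g(y)|^2\,dS(y)\lesssim r^{2\gamma-1}\|\omega^\gamma g\|_2^2. \]
\end{lemma}

\begin{proof}
By translation and scaling we may take the unit sphere. By the trace theorem, the $L^2$ norm of $g$ on it is $\lesssim\|g_{>1};H^\gamma\|+\|g_{\le1}\|_\infty$. This is $\lesssim\|\omega^\gamma g\|_2$ because $|\xi|^{-\gamma}$ is square integrable on $|\xi|\le1$.
\end{proof}

\begin{lemma}\label{hartree}
Let $\psi=(4\pi|x|)^{-1}*(u_1u_2)$ and $3/2<s_0\le s\le s_0+2$. Then
\begin{gather*}
\|\psi\|_\infty\lesssim\|u_1\|_2\|u_2;H^1\|,\\
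\|\psi v;H^s\|\lesssim\|u_1;H^{s_0}\|\,\|u_2;H^{s_0}\|\,\|v;H^s\|.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from the Schwarz and Hardy inequalities. For the second, split $\psi$ by a smooth frequency cutoff. Every derivative of the low frequency part is bounded by a multiple of $\|\psi\|_\infty$. The norm of the high frequency part in $H^{s_0+2}\subset H^s$ is $\lesssim\|u_1u_2;H^{s_0}\|$. Thus both parts are multipliers of $H^s$, and Lemma \ref{product} gives the bound.
\end{proof}

We shall use the contraction principle with a parameter. If $\Lambda_p$ are self-maps of a complete metric space with Lipschitz constant $1/2$, their fixed points satisfy
\begin{equation}\label{param}
d(x_p,x_q)\le2d(\Lambda_px_q,\Lambda_qx_q).
\end{equation}
Hence $x_p$ is continuous in $p$ if $\Lambda_px$ is so for each fixed $x$.

\section{Estimates for linear wave equations}

The solution of $\Box\B=F$ with data $(\B_0,\B_1)$ is
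\begin{equation}\label{duhamel}
\B(t)=\cos t\omega\,\B_0+\frac{\sin t\omega}{\omega}\B_1+\int_0^t\frac{\sin(t-\tau)\omega}{\omega}F(\tau)\,d\tau .
\end{equation}
As $T\le1$, Plancherel's theorem gives for every $\sigma\in\R$
\begin{equation}\label{energy}
\|\B;CH^\sigma\|+\|\partial_t\B;CH^{\sigma-1}\|\lesssim\|\B_0;H^\sigma\|+\|\B_1;H^{\sigma-1}\|+\|F;L^1H^{\sigma-1}\|.
\end{equation}
For $\gamma\ge0$, let $M^\gamma$ be the Banach space of multipliers from $H^\gamma$ to $L^2$, with norm
\[ \|a;M^\gamma\|=\sup\{\|ag\|_2;\ \|g;H^\gamma\|\le1\}\le\|a\|_\infty. \]
A pair $(\beta,\gamma)$ will be called \emph{admissible} if $\beta\ge0$, $\gamma>1/2$ and $2\beta+\gamma>3/2$.

\begin{lemma}\label{main}
For each admissible pair $(\beta,\gamma)$ there is $\varepsilon>0$ such that, for all intervals $I_0\subset I$,
\begin{gather}
\|e^{\pm it\omega}f;L^2(I_0;M^\gamma)\|\lesssim|I_0|^\varepsilon\|f;H^\beta\|,\label{direct}\\
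\Bigl\|\int_{I_0}e^{\pm it\omega}(gG)(t)\,dt;H^{-\beta}\Bigr\|\lesssim|I_0|^\varepsilon\|g;L^\infty(I_0;H^\gamma)\|\,\|G;L^2(I_0;L^2)\|.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
The two signs are exchanged by complex conjugation, and \eqref{dual} follows from \eqref{direct} by pairing with $f\in H^\beta$. In \eqref{direct} we may take $f$ in the Schwartz class $\cals$. Then $e^{-it\omega}f$ is continuous in $t$ with values in $L^\infty$, so the supremum defining its $M^\gamma$ norm is approached, uniformly in $t$, by step functions $g:I_0\to\cals$. It is therefore enough to prove for such $g$ that
\begin{equation}\label{bilinear}
\|g\,e^{-it\omega}f;L^2(I_0;L^2)\|\lesssim|I_0|^\varepsilon\|g;L^\infty(I_0;H^\gamma)\|\,\|f;H^\beta\|.
\end{equation}
For $\gamma>3/2$ this holds with $\varepsilon=1/2$, since $H^\gamma\subset L^\infty$.

Next let $\beta,\gamma>1/2$ and $\beta+\gamma<3/2$. Put $\varepsilon=\beta+\gamma-1$, and assume $\|g(t);H^\gamma\|\le1$. The operator $e^{it\omega}\omega^{-2\beta}$ is the convolution with
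\[
k_t(x)=\lim_{\kappa\downarrow0}\frac1{2\pi^2|x|}\int_0^\infty e^{(it-\kappa)\rho}\rho^{1-2\beta}\sin(\rho|x|)\,d\rho .
\]
Since $\int_0^\infty e^{-z\rho}\rho^{1-2\beta}d\rho=\Gamma(2-2\beta)z^{2\beta-2}$ for $\Re z>0$, we have
\[ |k_t(x)|\lesssim|x|^{-1}\bigl||x|-|t|\bigr|^{2\beta-2}, \]
and this locally integrable bound holds uniformly in $\kappa$. Polar coordinates and Lemma \ref{trace} give, for $t\ne0$ and $\tau\in I_0$,
\[
\bigl\||k_t|*|g(\tau)|^2\bigr\|_\infty\lesssim\int_0^\infty r^{2\gamma-2}\bigl|r-|t|\bigr|^{2\beta-2}dr=C|t|^{2\varepsilon-1}.
\]
The three conditions on $\beta,\gamma$ are those for convergence at $r=|t|$, $0$ and $\infty$. Let $G:I_0\to\cals$ be a step function. We apply the Schwarz inequality for the measure $|k_{t-\tau}(x-y)|\,dx\,dy$ to the functions $g(t,y)G(\tau,x)$ and $g(\tau,x)G(t,y)$, and obtain
\begin{align*}
\Bigl\|\int_{I_0}e^{it\omega}\omega^{-\beta}(gG)(t)\,dt\Bigr\|_2^2
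&=\iint_{I_0^2}\langle k_{t-\tau}*(gG)(t),(gG)(\tau)\rangle\,dt\,d\tau\\
&\lesssim\iint_{I_0^2}|t-\tau|^{2\varepsilon-1}\|G(t)\|_2\|G(\tau)\|_2\,dt\,d\tau\\
&\lesssim|I_0|^{2\varepsilon}\|G;L^2(I_0;L^2)\|^2 .
\end{align*}
By duality this proves \eqref{bilinear} in the present case.

Finally let $(\beta,\gamma)$ be any admissible pair with $\gamma\le3/2$. For small $\eta>0$ we know \eqref{bilinear} for the pairs $(0,3/2+\eta)$ and $(1/2+\eta,1/2+\eta)$, and $\theta=3/2+\eta-\gamma$ lies in $(0,1)$. The three lines theorem, applied to
\[ z\mapsto(\Omega^{z-\theta}g)\,e^{-it\omega}\Omega^{(\theta-z)(1/2+\eta)}f,\qquad 0\le\Re z\le1, \]
gives \eqref{bilinear} for the pair $(\theta(1/2+\eta),\gamma)$. As $\eta\to0$ its first entry tends to $(3/2-\gamma)/2<\beta$, so a small $\eta$ completes the proof.
\end{proof}

The next lemma serves for the contraction. One of $g$, $G$ is a scalar and the other is a vector.

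\begin{lemma}\label{retarded}
Let $\gamma>1/2$, and let $\Box\B=P(gG)$ with zero data. Then
\[ \|\B;CL^2\|+\|\B;L^2M^\gamma\|\lesssim\|g;L^\infty H^\gamma\|\,\|G;L^2L^2\|. \]
\end{lemma}

\begin{proof}
Assume $\|g;L^\infty H^\gamma\|\le1$. Lemma \ref{product} gives $\|gG;H^{-1}\|\lesssim\|G\|_2$. Hence \eqref{energy} bounds $\B$ in $CL^2$, and therefore $\B_{\le1}$ in $CL^\infty\subset L^2M^\gamma$. The part $\B_{>1}$ is a linear combination of
\[ e^{\pm it\omega}S\int_0^te^{\mp i\tau\omega}(gG)(\tau)\,d\tau,\qquad Sf=\omega^{-1}Pf_{>1}, \]
and $S\in\call(H^{-1/2},H^{1/2})$. Following Christ-Kiselev \cite{CK01}, we write the triangle $\{0<\tau<t<T\}$, up to a null set, as the disjoint union of the squares $\{\tau\in I_0^-,\ t\in I_0^+\}$. Here $I_0$ runs over the dyadic subintervals of $I$, and $I_0^-$, $I_0^+$ are its left and right halves. By \eqref{direct} and \eqref{dual} for the pair $(1/2,\gamma)$, one square contributes $\lesssim|I_0|^{2\varepsilon}\|G;L^2(I_0^-;L^2)\|$ in the norm of $L^2(I_0^+;M^\gamma)$. The intervals of length $2^{-j}T$ are disjoint, so together they contribute $\lesssim2^{-2\varepsilon j}\|G;L^2L^2\|$ in $L^2M^\gamma$. It remains to sum over $j\ge0$.
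\end{proof}

The last lemma of this section is needed only for $\sigma\ge s$.

\begin{lemma}\label{smoothing}
Let $s>3/2$ and assume \eqref{upper}. If $u,v\in CH^s$ and $\Box\B=P(u\nabla v)$ with zero data, then $\B\in CH^\sigma\cap C^1H^{\sigma-1}$, with norm $\lesssim\|u;CH^s\|\,\|v;CH^s\|$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ have norm at most one, and put $\beta=s+1-\sigma$. Condition \eqref{upper} says that $(\beta,s-1)$ is admissible. For $\lambda=1,2,4,\dots$, the identity $P\nabla=0$ gives
\[ P(u\nabla v)=P(u_{>\lambda}\nabla v-v_{>\lambda}\nabla u_{\le\lambda})+P(u_{\le\lambda}\nabla v_{\le\lambda}), \]
and the last term has no frequencies above $2\lambda$. By \eqref{dual}, the function $Y=\int_{I_0}e^{\mp i\tau\omega}P(u\nabla v)\,d\tau$ satisfies
\[ \|Y_{>2\lambda};H^{-\beta}\|^2\lesssim\int_{I_0}(\|u_{>\lambda}\|_2^2+\|v_{>\lambda}\|_2^2)\,d\tau. \]
Multiplying by $\lambda^{2s}$ and summing over $\lambda$, we get $\|Y_{>2};H^{\sigma-1}\|^2\lesssim|I_0|$ for every interval $I_0\subset I$. Since
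\[ \partial_t\B\pm i\omega\B=e^{\pm it\omega}\int_0^te^{\mp i\tau\omega}P(u\nabla v)\,d\tau, \]
this proves both the bound and the continuity in time for $\B_{>2}$. For $\B_{\le2}$ they follow from \eqref{energy}, because $u\nabla v\in CL^2$.
\end{proof}

\section{Estimates for linear Schr\"odinger equations}

Let $\calw^\sigma$ be the space of real divergence free fields $\A\in CH^\sigma\cap C^1H^{\sigma-1}$ for which
\[ \|\A;\calw^\sigma\|=\|\A;CH^\sigma\|+\|\partial_t\A;CH^{\sigma-1}\|+\|\Box\A;L^1H^{\sigma-1}\|<\infty. \]
For such $\A$ we have $\calh(\A)=-\Delta+V$, where
\[ V=V(\A)=2i\A\cdot\nabla+|\A|^2 \]
is symmetric, as is $\partial_tV$. In this section $\sigma>5/4$. We fix $\delta$ with $0<\delta<\min\{1/2,2\sigma-5/2\}$, so that $(\sigma-1,1-\delta)$ is admissible, and consider exponents $m$ with
\begin{equation}\label{m}
1<m\le\min\{\sigma,2\sigma-3/2\},\qquad(m,\sigma)\ne(3/2,3/2).
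\end{equation}

\begin{lemma}\label{V}
Assume \eqref{m} and let $\A\in\calw^\sigma$. Then
\begin{equation}\label{V1}
\begin{gathered}
\partial_t^jV\in C\call(H^{m+2-\delta},H^{m-j})\quad(j=0,1),\\
\partial_t^2V\in L^1\call(H^{m+2-\delta},H^{m-2}),
\end{gathered}
\end{equation}
and, for $r=0$ and $r=m-2$,
\begin{equation}\label{V2}
V\in C\call(H^{r+2-\delta},H^r),\qquad\partial_tV\in L^1\call(H^{r+2-\delta},H^r).
\end{equation}
In each of these norms the dependence on $\A\in\calw^\sigma$ is continuous, and bounded on bounded sets.
\end{lemma}

\begin{proof}
We have $\partial_t^2\A=\Delta\A+\Box\A\in L^1H^{\sigma-2}$. By Lemma \ref{product}, $H^{\sigma-j}\cdot H^{\sigma-k}\subset H^{m-j-k}$ for $j,k\ge0$ with $j+k\le2$; note that $m=2\sigma-3/2$ forces $\sigma<3/2$. So the coefficients of $\partial_t^jV$ lie in $CH^{m-j}$ for $j=0,1$, and in $L^1H^{m-2}$ for $j=2$. The elements of $H^{m+1-\delta}$ are multipliers of $H^{m-j}$, and \eqref{V1} follows.

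If a symmetric operator belongs to $\call(H^{r+2-\delta},H^r)$ for $r=r_0\ge0$, then by duality and interpolation it does so for $-r_0-2+\delta\le r\le r_0$. Taking $r_0=m$ gives \eqref{V2} for $V$.

Differentiating \eqref{duhamel} and using \eqref{direct} and Minkowski's inequality, we find
\[ \|\partial_t\A;L^2M^{1-\delta}\|\lesssim\|\A;\calw^\sigma\|. \]
Also $\partial_t|\A|^2\in CL^2$ and $H^{2-\delta}\subset L^\infty$. This gives \eqref{V2} for $\partial_tV$ with $r=0$, and hence with $r=m-2$ if $m\le2$. If $m>2$, we use instead $H^{m-1}\cdot H^{m-1-\delta}\subset H^{m-2}$. The last assertion holds because $V$ is the sum of a linear and a quadratic expression in $\A$, both of which have just been bounded.
\end{proof}

\begin{proposition}\label{U}
Let $s\ge1$ and $\sigma>5/4$ satisfy \eqref{lower}. For each $\A\in\calw^\sigma$ there are operators $U_{\A}(t,\tau)$ on $H^s$, $(t,\tau)\in I^2$, with the following properties.

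\textup{(1)} For $f\in H^s$, the function $v=U_{\A}(\cdot,\tau)f$ solves $i\partial_tv=\calh(\A)v$ in $H^{-1}$, with $v(\tau)=f$.

\textup{(2)} If $\|\A;\calw^\sigma\|\le l$, the norm of $U_{\A}(t,\tau)$ on $H^s$ is at most a constant $K(l)$.

\textup{(3)} The map $(\A,f)\mapsto U_{\A}(\cdot,\cdot)f$ is continuous from $\calw^\sigma\times H^s$ to $C(I^2;H^s)$.
\end{proposition}

\begin{proof}
There is $m\ge s-2$ satisfying \eqref{m}: take $m=s-2$ if $s>3$, and $m$ close to $1$ otherwise. Let $\A_n\to\A$ in $\calw^\sigma$ with $\|\A_n;\calw^\sigma\|\le l$, and let $N_n\to\infty$. Put
\[ \Pi_nf=f_{\le N_n},\qquad V_n=\Pi_nV(\A_n)\Pi_n,\qquad\calh_n=-\Delta+V_n. \]
The equation $i\partial_tv=\calh_nv$ is an ordinary differential equation on the range of $\Pi_n$, and the free equation on its kernel. So it has an evolution operator $U_n(t,\tau)$, which is unitary on $L^2$ and strongly continuous on every $H^r$, and the differentiations below are legitimate. The operators $V_n$ satisfy \eqref{V1} and \eqref{V2} with bounds depending only on $l$.

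\emph{Step 1. An identity.} Let $(k,r)$ be $(1,2)$ or $(2,m+2)$, and let $v=U_n(\cdot,\tau)f$ with $f\in H^r$. Differentiating the equation in $t$, we see that $w=(i\partial_t)^kv$ satisfies
\[ w=((-\Delta)^k+Q_n)v,\qquad i\partial_tw=\calh_nw+R_nv, \]
where
\begin{alignat*}{3}
Q_n&=V_n,&\qquad R_n&=i\partial_tV_n&\qquad&(k=1),\\
Q_n&=(-\Delta)V_n+V_n\calh_n+i\partial_tV_n,&\qquad R_n&=2i(\partial_tV_n)\calh_n-\partial_t^2V_n&\qquad&(k=2).
\end{alignat*}
Duhamel's formula for $w$ reads
\begin{equation}\label{identity}
\begin{split}
(-\Delta)^kv(t)={}&U_n(t,\tau)((-\Delta)^k+Q_n(\tau))f-Q_n(t)v(t)\\
&-i\int_\tau^tU_n(t,t')R_n(t')v(t')\,dt'.
\end{split}
\end{equation}
By \eqref{V1}, $\calh_n$ maps $H^{m+2-\delta}$ to $H^{m-\delta}$. Hence Lemma \ref{V} gives in both cases
\begin{equation}\label{QR}
\|Q_n;C\call(H^{r-\delta},H^{r-2k})\|+\|R_n;L^1\call(H^{r-\delta},H^{r-2k})\|\le C(l).
\end{equation}

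\emph{Step 2. Bounds.} We claim that $U_n(t,\tau)$ has norm at most $C(l)$ on $H^a$ for $|a|\le m+2$. Suppose that this is known for $a=r-2k$. Then \eqref{identity}, \eqref{QR}, interpolation and $\|v(t)\|_2=\|f\|_2$ yield
\begin{align*}
\|v;CH^r\|&\le C(l)\bigl(\|f;H^r\|+\|v;CH^{r-\delta}\|\bigr)\\
&\le C'(l)\|f;H^r\|+\tfrac12\|v;CH^r\|.
\end{align*}
This is the bound for $a=r$. Since $U_n(t,\tau)^*=U_n(\tau,t)$, duality and interpolation extend it to $|a|\le r$. For $k=1$ our supposition holds by unitarity, so $|a|\le2$ is settled. This gives the supposition for $k=2$ when $m\le4$. When $m>4$, it follows from the claim for $m-3$, which also satisfies \eqref{m}. The claim is thus proved by induction.

\emph{Step 3. Convergence.} Let $f\in H^{m+2}$. The norms of $1-\Pi_n$ in $\call(H^{m+2},H^{m+2-\delta})$ and in $\call(H^m,L^2)$ tend to zero. So $V_n\to V(\A)$ in $C\call(H^{m+2},L^2)$ by Lemma \ref{V}, and
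\[ \|(U_n-U_{n'})(t,\tau)f\|_2\le\|(V_n-V_{n'})U_{n'}(\cdot,\tau)f;L^1L^2\|\to0 \]
uniformly on $I^2$ as $n,n'\to\infty$. By Step 2 and interpolation, $U_nf$ converges in $C(I^2;H^a)$ for $|a|<m+2$. By density the same is true for every $f\in H^a$.

To reach $a=m+2$, take $f\in H^{m+2}$ and use \eqref{identity} with $k=2$. We know that $U_nf$ converges in $C(I^2;H^{m+2-\delta})$, and that $U_n$ converges strongly on $H^{m-2}$, uniformly on $I^2$. By Lemma \ref{V}, replacing $\A_n$ by $\A$ in $Q_n$ and $R_n$ changes these operators by $o(1)$ in the norms of \eqref{QR}. After that they depend on $n$ only through $\Pi_n$, which tends strongly to the identity. Strong convergence of bounded operators is uniform on compact sets. Therefore each term on the right of \eqref{identity} converges in $C(I^2;H^{m-2})$, the integral by dominated convergence. Hence $U_nf$ converges in $C(I^2;H^{m+2})$.

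In particular $U_nf$ converges in $C(I^2;H^s)$ for $f\in H^s$. Two sequences $(\A_n,N_n)$ can be interlaced, so the limit does not depend on the sequence, and we call it $U_{\A}f$. Taking $\A_n=\A$, we obtain (1) by passing to the limit in $v(t)=f-i\int_\tau^t\calh_nv\,dt'$, and (2) from Step 2. Finally, given $\A_n\to\A$ and $f$, choose $N_n\ge n$ so large that $\|U_nf-U_{\A_n}f;C(I^2;H^s)\|\le1/n$. Then $U_{\A_n}f\to U_{\A}f$, which together with (2) proves (3).
\end{proof}

\section{The linearized system}

Given $(u,\A)$ and a datum $p=(u_0,\A_0,\A_1)$, we solve in turn
\begin{alignat}{2}
&\Box\B=P\J(u,\A),&\qquad&(\B,\partial_t\B)(0)=(\A_0,\A_1),\label{B}\\
&i\partial_tv=(\calh(\B)+\phi(u))v,&&v(0)=u_0,\label{v}
\end{alignat}
and put $\Phi_p(u,\A)=(v,\B)$. Note that \eqref{v} contains the new potential $\B$. A fixed point of $\Phi_p$ is a solution of \textbf{MS-C}. We measure distances by
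\[ d(u,\A,u',\A')=\|u-u';CL^2\|+\|\A-\A';CL^2\|. \]

\begin{proposition}\label{difference}
Let $s>3/2$. Suppose that $(u,\A,v,\B)$ and $(u',\A',v',\B')$ satisfy \eqref{B}, \eqref{v} with the same datum, and that the four pairs $(u,\A),\dots,(v',\B')$ have norm at most $l$ in $C(H^s\oplus H^1)$. Then
\[ d(v,\B,v',\B')\le C(l)T^{1/2}d(u,\A,u',\A'). \]
\end{proposition}

\begin{proof}
Put $\gamma=\min\{s-1,1\}$, $w=u-u'$ and $d=d(u,\A,u',\A')$. Since $P\nabla=0$,
\[ \Box(\B-\B')=2P\bigl\{\Im\bar w\nabla(u+u')-\A\Re\bar w(u+u')-(\A-\A')|u'|^2\bigr\}. \]
The expression in braces is a sum of products $gG$, where $G$ is $w$, $\bar w$ or $\A-\A'$, and $\|g;CH^\gamma\|\le C(l)$ by Lemma \ref{product}. So Lemma \ref{retarded} gives
\begin{equation}\label{dB}
\|\B-\B';CL^2\|+\|\B-\B';L^2M^\gamma\|\le C(l)T^{1/2}d.
\end{equation}
Next, $z=v-v'$ belongs to $CH^1\cap C^1H^{-1}$ and solves $i\partial_tz=(\calh(\B)+\phi(u))z+F$, $z(0)=0$, with
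\[ F=(\B-\B')\cdot\bigl(2i\nabla v'+(\B+\B')v'\bigr)+(\phi(u)-\phi(u'))v'. \]
The operator $\calh(\B)+\phi(u):H^1\to H^{-1}$ is symmetric, so $\partial_t\|z\|_2^2\le2\|F\|_2\|z\|_2$. The factor multiplying $\B-\B'$ is bounded in $CH^\gamma$, and $\|\phi(u)-\phi(u')\|_\infty\le C(l)d$ by Lemma \ref{hartree}. Hence
\[ \|z;CL^2\|\le\|F;L^1L^2\|\le C(l)\bigl(T^{1/2}\|\B-\B';L^2M^\gamma\|+Td\bigr), \]
and \eqref{dB} finishes the proof.
\end{proof}

The map $\Phi_p$ will act on the set
\[ Z=\{(u,\A)\in C(L^2\oplus L^2);\ \|u(t);H^s\|\le l_S,\ \|\A(t);H^\sigma\|\le l_M\text{ for all }t\in I\}, \]
where $\A$ is real. By Fatou's lemma $(Z,d)$ is complete. By interpolation it is continuously embedded in $C(H^{s_0}\oplus H^{\sigma_0})$ whenever $s_0<s$ and $\sigma_0<\sigma$.

\begin{proposition}\label{selfmap}
Let $s>3/2$ and $5/4<\sigma<s$ satisfy \eqref{lower}, and let $D$, $l_0$ be as in Theorem \textup{\ref{thm}}. There are $l_S$, $l_M$ and $T_0>0$, depending only on $s,\sigma,l_0$, such that for $T\le T_0$ and $p\in D$ the map $\Phi_p$ sends $Z$ into $Z$. Moreover $(p,u,\A)\mapsto\Phi_p(u,\A)$ is continuous from $D\times(Z,d)$ to $CH^s\oplus\calw^\sigma$.
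\end{proposition}

\begin{proof}
Fix $s_0$ with $\max\{3/2,\sigma\}<s_0<s$; then $s\le s_0+2$ by \eqref{lower}. By Lemma \ref{product}, $\J$ is a sum of bounded multilinear expressions on $H^{s_0}\oplus H^{\sigma-1}$ with values in $H^{\sigma-1}$. By \eqref{energy}, the solution $\B\in\calw^\sigma$ of \eqref{B} is therefore a continuous function on $D\times Z$, and
\[ \|\B;\calw^\sigma\|\le C_0l_0+CTl_S^2(1+l_M). \]
We put $l_M=2C_0l_0$ and $l_S=2Kl_0$, where $K=K(l_M)$ comes from Proposition \ref{U}. For small $T$ we have $\|\B;\calw^\sigma\|\le l_M$.

We solve \eqref{v} by finding a fixed point in $CH^s$ of
\[ (\Lambda v)(t)=U_{\B}(t,0)u_0-i\int_0^tU_{\B}(t,\tau)(\phi(u)v)(\tau)\,d\tau. \]
By Lemma \ref{hartree}, the Lipschitz constant of $\Lambda$ is at most $CKTl_S^2$, which is at most $1/2$ for small $T$. Its fixed point solves \eqref{v}, is the only solution in $CH^s$ by conservation of the $L^2$ norm, and satisfies $\|v;CH^s\|\le2Kl_0=l_S$. Thus $(v,\B)\in Z$.

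For fixed $v\in CH^s$, Lemma \ref{hartree} shows that $\phi(u)v\in CH^s$ depends continuously on $u\in CH^{s_0}$. Its range is compact in $H^s$, so by Proposition \ref{U} (2), (3) the function $\Lambda v\in CH^s$ depends continuously on $(p,u,\A)\in D\times Z$. By \eqref{param}, so does the fixed point.
\end{proof}

\section{The contraction argument}

\begin{proof}[Proof of Theorem \textup{\ref{thm}}. Part \textup{1}]
We begin with uniqueness. Two solutions in $C([0,T];X^{s,\sigma})$ with the same datum satisfy the hypotheses of Proposition \ref{difference} with $(v,\B)=(u,\A)$ and $(v',\B')=(u',\A')$. They therefore agree on an interval whose length depends only on their norms, and after finitely many such steps on all of $[0,T]$.

Now let $\sigma<s$, and choose $Z$ as in Proposition \ref{selfmap}. We apply Proposition \ref{difference} with some $s_0\in(3/2,s)$ in place of $s$. For small $T=T(s,\sigma,l_0)$, it shows that every $\Phi_p$, $p\in D$, has Lipschitz constant $1/2$ on $(Z,d)$. Let $(u_p,\A_p)$ be the fixed point. By \eqref{param} it is continuous in $p$ with values in $(Z,d)$. Since
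\[ (u_p,\A_p)=\Phi_p(u_p,\A_p), \]
Proposition \ref{selfmap} shows that it belongs to $CH^s\oplus\calw^\sigma$ and is continuous in $p$ with values in that space. This proves the theorem for $\sigma<s$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm}}. Part \textup{2}]
Let $\sigma\ge s$. Part 1 applies to the pair $(s,s-1/4)$, and gives a solution in $C(I;X^{s,s-1/4})$ which depends continuously on $p\in D$. Only the regularity of $\A$ has to be improved. By Lemma \ref{product} we have $\J(u,\A)\in CH^{s-1}$, so $\A\in CH^s$ by \eqref{energy}. Hence $\A|u|^2\in CH^s\subset CH^{\sigma-1}$. In the equation
\[ \Box\A=2\Im P(\bar u\nabla u)-2P(\A|u|^2) \]
we apply Lemma \ref{smoothing} to the first term, and \eqref{energy} to the second term and the data. This gives $\A\in CH^\sigma\cap C^1H^{\sigma-1}$. Each of these steps uses only bounded multilinear maps, so $\A$ depends continuously on $p$ in this space too.
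\end{proof}

\end{document}
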